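\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\less}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\dfn}[1]{\textsl{#1}}
\newcommand{\paw}{\mathrm{paw}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Dominating Hadwiger's Conjecture beyond $2K_2$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dominating $K_t$ minor consists of $t$ disjoint connected sets of vertices, ordered so that each set dominates all later ones. The Dominating Hadwiger's Conjecture, which originates in a question of Illingworth and Wood, predicts such a minor in every graph of chromatic number $t$. It is now known to fail, but Song and Tibbetts [arXiv:2510.12567] proved it for $2K_2$-free graphs. We prove it for all $\{P_5,\text{butterfly}\}$-free graphs, and we show that it has at most finitely many minimal counterexamples among $\{P_5,K_2\cup K_3\}$-free graphs. Both classes properly contain the $2K_2$-free graphs. The key step is that every minimal counterexample with no induced $P_5$ or $K_2\cup\paw$ has independence number two. We also settle, for all large $n$, a case left open by Scully and Song: every $(K_2\cup K_3)$-free graph on $n$ vertices with independence number two has a dominating $K_{\ceil{n/2}}$ minor.
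\end{abstract}

\section{Introduction}

We consider only finite simple graphs. We write $\alpha(G)$, $\chi(G)$ and $\overline G$ for the independence number, chromatic number and complement of a graph $G$, and $N(v)$ for the set of neighbors of a vertex $v$. For $X\subseteq V(G)$, the subgraphs induced by $X$ and by $V(G)\less X$ are $G[X]$ and $G\less X$. Two disjoint sets of vertices are \dfn{complete} to each other if all edges between them are present, and \dfn{anticomplete} if none is. A vertex outside $X$ is \dfn{mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$. We put
\[M(X):=\{v\in V(G)\less X\mid v\text{ is anticomplete to }X\},\]
and abbreviate $M(\{a,b,\dots\})$ to $M(a,b,\dots)$. The disjoint union and the join of $G$ and $H$ are $G\cup H$ and $G+H$. The path and the cycle on $k$ vertices are $P_k$ and $C_k$. A graph is \dfn{$\{H_1,\dots,H_k\}$-free} if none of its induced subgraphs is isomorphic to any $H_i$. Four small graphs are named in Figure~\ref{fig:small}.

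\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,v/.style={circle,fill=black,inner sep=1.6pt}]
\begin{scope}
\node[v] (a) at (0,.6) {}; \node[v] (b) at (0,-.6) {};
\node[v] (c) at (1,0) {}; \node[v] (d) at (2,0) {};
\draw (c)--(a)--(b)--(c)--(d);
\node at (1,-1.7) {paw};
\end{scope}
\begin{scope}[xshift=3.4cm]
\node[v] (a) at (0,.6) {}; \node[v] (b) at (0,-.6) {};
\node[v] (c) at (1,0) {}; \node[v] (d) at (2,0) {}; \node[v] (e) at (3,0) {};
\draw (c)--(a)--(b)--(c)--(d)--(e);
\node at (1.5,-1.7) {hammer};
\end{scope}
\begin{scope}[xshift=7.8cm]
\node[v] (a) at (0,.6) {}; \node[v] (b) at (0,-.6) {};
\node[v] (c) at (1,0) {}; \node[v] (d) at (2,.6) {}; \node[v] (e) at (2,-.6) {};
\draw (c)--(a)--(b)--(c)--(d)--(e)--(c);
\node at (1,-1.7) {butterfly};
\end{scope}
\begin{scope}[xshift=11.7cm]
\node[v,label=left:$b_2$] (a) at (0,0) {};
\node[v,label=above:$b_1$] (b) at (1,.6) {};
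\node[v,label=below:$b_3$] (c) at (1,-.6) {};
\node[v,label=above:$b_4$] (d) at (2,0) {};
\node[v,label=above:$b_5$] (e) at (3,0) {};
\draw (d)--(b)--(a)--(c)--(d)--(e);
\node at (1.5,-1.7) {banner};
\end{scope}
\end{tikzpicture}
\caption{The paw, the hammer, the butterfly and the banner.}
\label{fig:small}
\end{figure}

Hadwiger~\cite{Had43} conjectured in 1943 that chromatic number $t$ forces a $K_t$ minor. Illingworth and Wood~\cite{IW} proposed a more restrictive kind of clique minor. A \dfn{dominating $K_t$ minor} of $G$ is a sequence $(D_1,\dots,D_t)$ of disjoint non-empty sets of vertices, each inducing a connected subgraph, in which every vertex of $D_j$ has a neighbor in $D_i$ whenever $i<j$. The largest such $t$ is the \dfn{dominating Hadwiger number} $h_d(G)$. They asked whether the following holds.

\begin{conj}[Dominating Hadwiger's Conjecture~\cite{IW}]\label{c:dHC}
The inequality $h_d(G)\ge\chi(G)$ holds for every graph $G$.
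\end{conj}

Chromatic number $t$ does force a dominating $K_t$ minor for $t\le4$~\cite{IW} and for $t=5$~\cite{D4CT}. In general, Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT} showed that graphs with no dominating $K_t$ minor are $O(t\log^2t)$-colorable. Recently, however, Illingworth and Steiner~\cite{IS} presented a disproof of Conjecture~\ref{c:dHC}, found by ChatGPT. For some $\delta>0$, it gives arbitrarily large graphs $G$ with $\alpha(G)\le2$ and $h_d(G)\le(1/2-\delta)|V(G)|$. OpenAI~\cite{OAI} has disproved Hadwiger's Conjecture itself, again with graphs of independence number two. What remains is to find the classes in which Conjecture~\ref{c:dHC} is true. For classes defined by forbidden induced subgraphs we know of two results. The first strengthens a theorem of Micu~\cite{Micu} on ordinary minors.

\begin{thm}[Song and Tibbetts~\cite{ST}]\label{t:ST}
If $G$ is $2K_2$-free, then $h_d(G)\ge\chi(G)$.
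\end{thm}

\begin{thm}[Scully and Song~\cite{SS}]\label{t:SS}
Suppose that $H$ is one of $K_2+2K_2$, $K_1+C_5$ and $K_7$, or that $|V(H)|\le5$, $\alpha(H)\le2$ and $H\ne K_2\cup K_3$. Then $h_d(G)\ge\chi(G)$ for all $H$-free graphs $G$ with $\alpha(G)\le2$.
\end{thm}

We extend Theorem~\ref{t:ST} by allowing induced copies of $2K_2$ and forbidding only two ways of attaching a fifth vertex. There are six ways in all, giving
\[2K_2\cup K_1,\qquad K_2\cup P_3,\qquad P_5,\qquad K_2\cup K_3,\qquad\text{the hammer},\qquad\text{the butterfly}.\]
For each of these graphs $H$, the $\{P_5,H\}$-free graphs properly contain the $2K_2$-free graphs. Our main result determines in which of these six classes $\chi-h_d$ is bounded above. A counterexample to Conjecture~\ref{c:dHC} is \dfn{minimal} if none of its proper induced subgraphs is a counterexample.

\begin{restatable}{thm}{mainthm}\label{t:main}
Let $H$ be a graph on five vertices that contains an induced $2K_2$.
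\begin{enumerate}[(i)]
\item If $H$ is the butterfly or the hammer, then $h_d(G)\ge\chi(G)$ for every $\{P_5,H\}$-free graph $G$.
\item If $H=K_2\cup K_3$, then at most finitely many minimal counterexamples are $\{P_5,H\}$-free. Moreover, there is a constant $c$ such that $h_d(G)\ge\chi(G)-c$ for every $\{P_5,H\}$-free graph $G$.
\item In the other three cases, $\chi(G)-h_d(G)$ takes arbitrarily large values on $\{P_5,H\}$-free graphs $G$.
\end{enumerate}
\end{restatable}

We expect that there are no counterexamples in (ii), that is, that $c=0$, but we have not been able to prove this. Part (iii) is immediate from~\cite{IS}. Parts (i) and (ii) rest on the following reduction to independence number two.

\begin{restatable}{thm}{reduction}\label{t:reduce}
Every $\{P_5,K_2\cup\paw\}$-free graph $G$ has an induced subgraph $G'$ such that $\alpha(G')\le2$ and $\chi(G')-h_d(G')\ge\chi(G)-h_d(G)$.
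\end{restatable}

The class in Theorem~\ref{t:reduce} contains all $2K_2$-free graphs and all graphs with independence number two. Combining it with Theorem~\ref{t:SS}, we obtain a common generalization of Theorems~\ref{t:ST} and~\ref{t:SS}.

\begin{cor}\label{c:common}
If $H$ is as in Theorem~\ref{t:SS}, then $h_d(G)\ge\chi(G)$ for every $\{P_5,K_2\cup\paw,H\}$-free graph $G$.
\end{cor}

Scully and Song~\cite{SS} left open the case $H=K_2\cup K_3$, in the form $h_d(G)\ge\ceil{|V(G)|/2}$. We settle it for all sufficiently large graphs.

\begin{restatable}{thm}{largethm}\label{t:large}
There is an integer $n_0$ such that every $(K_2\cup K_3)$-free graph $G$ on $n\ge n_0$ vertices with $\alpha(G)\le2$ satisfies $h_d(G)\ge\ceil{n/2}$.
\end{restatable}

The difficult case of Theorem~\ref{t:large} is the one in which $G$ has no dominating edge. Then $\overline G$ is a triangle-free graph of diameter two with no $K_{2,3}$; see~\cite{DKM} for a study of these graphs.\medskip

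Theorems~\ref{t:reduce}, \ref{t:large} and~\ref{t:main} are proved in Sections~\ref{s:reduce}, \ref{s:large} and~\ref{s:main}, respectively. The proof of Theorem~\ref{t:reduce} does not use Theorem~\ref{t:ST}, but it borrows two ideas from~\cite{ST}: cutting an induced banner into two sets of the minor, and a dominating $K_4$ minor on ten vertices. Also related is the work of Brause, Gei{\ss}er and Schiermeyer~\cite{BGS}. They showed that a vertex-critical $P_5$-free graph has independence number at most two if it is banner-free, and is $2K_2$-free if it is hammer-free. So the hammer case of Theorem~\ref{t:main} can also be deduced from~\cite{BGS} and Theorem~\ref{t:ST}.\medskip

We shall use the following observation throughout. If $(D_1,\dots,D_r)$ is a dominating $K_r$ minor of $G$, and $U\subseteq V(G)$ contains $D_i\cup M(D_i)$ for every $i$, then
\begin{equation}\label{e:extend}
h_d(G)\ge r+h_d(G\less U).
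\end{equation}
Indeed, any dominating clique minor of $G\less U$ can be appended to $(D_1,\dots,D_r)$.

Finally, one may ask what survives if only $K_2\cup P_3$ is forbidden. Kawarabayashi, Wood and Yip~\cite{KWY} proved that $h_d(G)\ge\frac23\chi(G)$ for claw-free graphs. The same bound holds here, with a proof short enough to give at once. By the examples of~\cite{OAI} (see also~\cite{KWY}), the constant cannot be raised above $\frac23+\frac2{75}$.

\begin{thm}\label{t:twothirds}
If $G$ is $(K_2\cup P_3)$-free, then $h_d(G)\ge\frac23\chi(G)$.
\end{thm}

\begin{proof}
Take a smallest graph $G$ for which this fails, and let $k:=\chi(G)$. By the case $t\le4$ in~\cite{IW}, we have $k\ge6$. Chordal graphs are perfect, so $G$ has an induced cycle $C$ of length at least four. Fix $v\in V(C)$, let $P$ consist of $v$ and its two neighbors on $C$, and let $D:=V(C)\less\{v\}$. Both $M(P)$ and $M(D)$ are independent. Let $U:=V(C)\cup M(P)\cup M(D)$. The set $M(P)\cup(P\less\{v\})$ is independent, while $D\less P$ and $M(D)\cup\{v\}$ are anticomplete and induce bipartite graphs. Hence $\chi(G[U])\le3$, and $G\less U$ has a vertex-critical induced subgraph $G'$ with $\chi(G')=k-3$.

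If $G'$ is complete, then $D$ followed by the vertices of $G'$ gives $h_d(G)\ge k-2\ge\frac23k$. If $v$ is complete to $V(G')$, then $(D,\{v\})$ followed by a largest dominating clique minor of $G'$ gives $h_d(G)\ge2+\frac23(k-3)=\frac23k$. So $G'$ is not complete and contains a non-neighbor $v'$ of $v$. In a vertex-critical graph that is not complete, no neighborhood is a clique. Thus $v'$ is the middle vertex of an induced $P_3$ in $G'$, say with vertex set $P'$. Now $(P,P')$ is a dominating $K_2$ minor, and the three sets
\[\{v,v'\},\qquad M(P)\cup(P\less\{v\}),\qquad M(P')\cup(P'\less\{v'\})\]
are independent. Applying \eqref{e:extend} to their union gives $h_d(G)\ge2+\frac23(k-3)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:reduce}}\label{s:reduce}

Let $g(G):=\chi(G)-h_d(G)$, with $g=0$ for the null graph. A non-null graph $G$ is \dfn{irreducible} if $g(G')<g(G)$ for every proper induced subgraph $G'$, including the null graph. Every minimal counterexample is irreducible. Moreover, if $g(G)>0$, then a smallest induced subgraph $G'$ with $g(G')\ge g(G)$ is irreducible.

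\begin{lem}\label{l:basic}
Every irreducible graph $G$ is vertex-critical and has the following properties.
\begin{enumerate}[(a)]
\item If $x$ and $y$ are distinct and non-adjacent, then some neighbor of $x$ is not adjacent to $y$.
\item If $K\subseteq V(G)$ and $G[K]$ is disconnected, then $K$ is not complete to $V(G)\less K$.
\item If $r\ge1$ and $(D_1,\dots,D_r)$ is a dominating $K_r$ minor, then $\bigcup_{i=1}^r(D_i\cup M(D_i))$ cannot be covered by $r$ independent sets.
\end{enumerate}
\end{lem}

\begin{proof}
Deleting a vertex does not increase $h_d$, so it must decrease $\chi$. If (a) fails, then any coloring of $G\less\{x\}$ extends to $G$ by giving $x$ the color of $y$. If (b) fails, then a component of $G[K]$ of least chromatic number can be deleted without changing $\chi(G)$. If (c) fails and $U$ is the union in question, then $g(G\less U)\ge g(G)$ by \eqref{e:extend}.
\end{proof}

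We write $(b_1,b_2,b_3,b_4;b_5)$ for an induced banner labeled as in Figure~\ref{fig:small}. Thus $b_1b_2b_3b_4$ is an induced cycle, and $b_4$ is the only neighbor of $b_5$ on it.

\begin{lem}\label{l:banner}
Let $(b_1,b_2,b_3,b_4;b_5)$ be a banner in an irreducible $P_5$-free graph, and let $M_1:=M(b_1,b_4,b_5)$ and $M_2:=M(b_2,b_3)$. Then $b_2$ is anticomplete to $M_1$, and $\{b_1,b_2,b_3,b_4\}\cup M_1\cup M_2$ cannot be covered by two independent sets. In particular, $M_1$ and $M_2\cup\{b_1\}$ are not both independent.
\end{lem}

\begin{proof}
If $y\in M_1$ is adjacent to $b_2$, then $yb_2b_1b_4b_5$ is an induced $P_5$. Since $b_5\in M_2$, the second assertion is Lemma~\ref{l:basic}(c) for $(\{b_1,b_4,b_5\},\{b_2,b_3\})$. For the last one, consider the sets $M_1\cup\{b_2,b_4\}$ and $M_2\cup\{b_1,b_3\}$.
\end{proof}

The next lemma describes what happens around an induced $K_2\cup P_3$.

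\begin{lem}\label{l:B}
Let $G$ be an irreducible $P_5$-free graph. Let $B\subseteq V(G)$ be maximal such that $G[B]$ is connected and not complete, and $M(B)$ is not independent. Let $X:=V(G)\less(B\cup M(B))$.
\begin{enumerate}[(a)]
\item For every $x\in X$, the set $M(B)\less N(x)$ is independent.
\item If $x\in X$ is not complete to $B$, then $x$ is adjacent to both ends of every edge of $G[M(B)]$, and no vertex of $B\cap N(x)$ is mixed on a component of $G[B\less N(x)]$.
\item Some vertex of $X$ is not complete to $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $x$ cannot be added to $B$. In (b), $x$ is mixed on an edge of the connected graph $G[B]$. As $G$ is $P_5$-free, $x$ is not also mixed on an edge of $G[M(B)]$, and the first assertion follows from (a). Let $\ell\in M(B)$ be adjacent to $x$. If $f\in B\cap N(x)$ is mixed on a component of $G[B\less N(x)]$, then that component has an edge $qq'$ with $f$ adjacent to $q$ but not to $q'$. But then $\ell xfqq'$ is an induced $P_5$.

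Suppose that (c) fails. By Lemma~\ref{l:basic}(b) with $K=B\cup M(B)$, there are non-adjacent $x\in X$ and $a\in M(B)$. By Lemma~\ref{l:basic}(a), $a$ has a neighbor $x'$ not adjacent to $x$, and $x'\in X$ by part (a). Choose non-adjacent $b,b'\in B$. Then $(b',x,b,x';a)$ is a banner. Since $B$ is complete to $X$, we have $M(b',x',a)\subseteq M(B)\less N(x')$ and $M(x,b)\subseteq M(B)\less N(x)$. So $M(b',x',a)$ and $M(x,b)\cup\{b'\}$ are independent, contrary to Lemma~\ref{l:banner}.
\end{proof}

We need the structure of paw-free graphs.

\begin{thm}[Olariu~\cite{Olariu}]\label{t:paw}
A connected paw-free graph is triangle-free or complete multipartite.
\end{thm}

\begin{lem}\label{l:K2P3}
Every irreducible $\{P_5,K_2\cup\paw\}$-free graph $G$ is $(K_2\cup P_3)$-free.
\end{lem}

\begin{proof}
Suppose not, and take $B$ and $X$ as in Lemma~\ref{l:B}. If $G$ has an induced $K_2\cup P_4$, we choose $B$ to contain the $P_4$. The graph $G[B]$ is paw-free, so it is triangle-free or complete multipartite. Fix an end $\ell$ of an edge of $G[M(B)]$. By Lemma~\ref{l:B}(b),
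\begin{equation}\label{e:X}
\text{every vertex of $X$ is adjacent to $\ell$ or complete to $B$.}
\end{equation}
For $x\in X$, let $S_x:=(B\cup M(B))\less N(x)$. Call $(u,p,q)$ a \dfn{split} if $p,q\in B$ are non-adjacent and $u\in X$ is adjacent to $p$ but not to $q$.

\begin{claim}\label{cl:S}
If $G[B]$ is triangle-free, then $S_x$ is independent for every $x\in X$. In any case, $S_u\cup\{\ell\}$ is independent for every split $(u,p,q)$.
\end{claim}

\begin{proof}
Suppose that $G[S_x]$ has an edge. By Lemma~\ref{l:B}(a), it lies in a component of $G[B\less N(x)]$. Some vertex of $B\cap N(x)$ has a neighbor in this component, and so is complete to it by Lemma~\ref{l:B}(b). Thus $G[B]$ has a triangle, which proves the first assertion.

Now let $(u,p,q)$ be a split. If $G[S_u]$ has an edge, then, as just shown, the edge lies in $B$ and $G[B]$ is complete multipartite. One end $q'$ of the edge lies outside the part containing $p$ and $q$. Then $p$ is mixed on the edge $qq'$ of $G[B\less N(u)]$, contrary to Lemma~\ref{l:B}(b). So $S_u$ is independent. By Lemma~\ref{l:B}(b) again, $\ell$ has no neighbor in $S_u$.
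\end{proof}

\begin{claim}\label{cl:split}
Let $(u,p,q)$ be a split. Then every neighbor of $q$ that is not adjacent to $u$ is complete to $\{\ell,p\}$. Moreover, some vertex of $X$ is anticomplete to $\{p,q\}$.
\end{claim}

\begin{proof}
Let $u'$ be any neighbor of $q$ not adjacent to $u$; one exists by Lemma~\ref{l:basic}(a). Since $S_u$ is independent, $u'\in X$. By \eqref{e:X}, $u'$ is adjacent to $\ell$ or $p$. It is adjacent to both, else $qu'\ell up$ or $qu'pu\ell$ is an induced $P_5$. This proves the first assertion, and shows that $(\ell,u,p,u';q)$ is a banner.

The set $M(\ell,u',q)$ is disjoint from $X$ by \eqref{e:X} and anticomplete to $u$ by Lemma~\ref{l:banner}. It therefore lies in $S_u$ and is independent. By Lemma~\ref{l:banner} and Claim~\ref{cl:S}, it follows that $M(u,p)\not\subseteq S_u$. Hence there is a vertex $y\in M(u,p)\cap X$. By the first assertion, $y$ is not adjacent to $q$.
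\end{proof}

\begin{claim}\label{cl:P4}
$G[B]$ is $P_4$-free.
\end{claim}

\begin{proof}
Suppose that $p_1p_2p_3p_4$ is an induced path in $G[B]$. Then $G[B]$ is not complete multipartite, so it is triangle-free. Its complement is connected, since otherwise $G[B]$ would be complete bipartite. Let $B_0$ be the set of vertices of $B$ that are complete to $X$. If $p\in B_0$ and $q\in B\less B_0$ are non-adjacent, then $(u,p,q)$ is a split for some $u$, and Claim~\ref{cl:split} contradicts $p\in B_0$. So $B_0$ is complete to $B\less B_0$. Since $B_0\ne B$ by Lemma~\ref{l:B}(c), we have $B_0=\es$.

It follows that any two non-adjacent vertices $p,q\in B$ have a common non-neighbor in $X$. Indeed, $q$ has a non-neighbor $u\in X$, and if $u$ is adjacent to $p$, then Claim~\ref{cl:split} applies. Choose $x,y\in X$ with $p_1,p_3\in S_x$ and $p_2,p_4\in S_y$. By Claim~\ref{cl:S}, every vertex of $X$ has a neighbor in every edge of $G[B]$. In particular, $x$ is complete to $\{p_2,p_4\}$ and $y$ is complete to $\{p_1,p_3\}$. Let $D_1:=\{x,p_1,p_2\}$ and $D_2:=\{y,p_3,p_4\}$. Then $(D_1,D_2)$ is a dominating $K_2$ minor with $M(D_1)\subseteq S_x$ and $M(D_2)\subseteq S_y$. The independent sets $S_x\cup\{x\}$ and $S_y\cup\{y\}$ now contradict Lemma~\ref{l:basic}(c).
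\end{proof}

By Claim~\ref{cl:P4} and the choice of $B$, the graph $G$ is $(K_2\cup P_4)$-free. A connected $\{K_3,P_4\}$-free graph is complete bipartite, so $G[B]$ is complete multipartite. Let $p,q$ be distinct vertices in the same part. They have the same neighbors outside $X$, so Lemma~\ref{l:basic}(a) gives a split $(u,p,q)$. It also gives a neighbor $u'$ of $q$ not adjacent to $u$. By Claim~\ref{cl:split}, $(p,u,\ell,u';q)$ is a banner.

By Lemma~\ref{l:banner}, $M(p,u',q)$ is anticomplete to the induced path $upu'q$, and so it is independent. A vertex of $M(u,\ell)\cap X$ would be adjacent to $q$ by \eqref{e:X}, contrary to Claim~\ref{cl:split}. Thus $M(u,\ell)\subseteq S_u$. Since $S_u$ is independent and contains $q$, the set $S_u\cap B$ lies in the part containing $p$. Therefore $M(u,\ell)\cup\{p\}$ is independent, contrary to Lemma~\ref{l:banner}. This proves Lemma~\ref{l:K2P3}.
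\end{proof}

We are now ready for Theorem~\ref{t:reduce}, whose statement we repeat.

\reduction*

\begin{proof}
If $g(G)\le0$, then any induced subgraph with at most one vertex will do. So it suffices to show that $\alpha(G)\le2$ when $G$ is irreducible. Suppose that $G$ is irreducible and $\alpha(G)\ge3$. By Lemma~\ref{l:K2P3}, $G$ is $\{P_5,K_2\cup P_3\}$-free. In other words,
\begin{equation}\label{e:mixed}
\text{a vertex mixed on an edge $ab$ is adjacent to both ends of every edge of $G[M(a,b)]$.}
\end{equation}

\begin{claim}\label{cl:ext}
If $abc$ is an induced path and $d\in M(a,b,c)$, then $(a,b,c,d';d)$ is a banner for some $d'$.
\end{claim}

\begin{proof}
By Lemma~\ref{l:basic}(a), $d$ has a neighbor $d'$ not adjacent to $b$. Since $G$ is $(K_2\cup P_3)$-free, $d'$ is adjacent to $a$ or $c$. Since $G$ is $P_5$-free, it is adjacent to both.
\end{proof}

\begin{claim}\label{cl:roof}
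For every banner $(b_1,b_2,b_3,b_4;b_5)$ there are adjacent vertices $y_1,y_3$ outside it such that the neighbors of $y_i$ in the banner are exactly $b_i$ and $b_4$.
\end{claim}

\begin{proof}
Let $M_1$ and $M_2$ be as in Lemma~\ref{l:banner}. Both $b_1$ and $b_4$ are mixed on $b_2b_3$. By \eqref{e:mixed}, every end of an edge of $G[M_2]$ is complete to $\{b_1,b_4\}$. In particular, $b_5$ has no neighbor in $M_2$.

Suppose that $M_2$ contains no common neighbor of $b_1$ and $b_4$. Then $M_2$ is independent, and so is $(M_2\cap N(b_4))\cup\{b_1,b_3\}$. The set $A:=M_1\cup(M_2\less N(b_4))$ is anticomplete to $\{b_2,b_4,b_5\}$. An edge of $G[A]$ would have an end in $M_1$, and that end is not adjacent to $b_1$. As $b_1$ is mixed on $b_4b_5$, there is no such edge by \eqref{e:mixed}. So $A\cup\{b_2,b_4\}$ is independent as well, contrary to Lemma~\ref{l:banner}.

Hence $b_1$ and $b_4$ have a common neighbor $y_1\in M_2$, and it is not adjacent to $b_5$. Exchanging $b_1$ and $b_3$ gives $y_3$. Finally, $y_1y_3\in E(G)$, else $y_1b_1b_2b_3y_3$ is an induced $P_5$.
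\end{proof}

\begin{claim}\label{cl:indep}
If $abc$ is an induced path and $M(a,b,c)\ne\es$, then $M(a,b)$ is independent.
\end{claim}

\begin{proof}
Let $d\in M(a,b,c)$. Since $c$ is mixed on $ab$, \eqref{e:mixed} shows that $d$ has no neighbor in $M(a,b)$. Suppose that $e$ is an end of an edge of $G[M(a,b)]$. The vertex $d'$ from Claim~\ref{cl:ext} is mixed on $ab$, and so it is adjacent to $e$. Thus $dd'e$ is an induced path anticomplete to $b$. By Claims~\ref{cl:ext} and~\ref{cl:roof}, $d$ has a neighbor $y$ that is anticomplete to $\{b,e\}$. By \eqref{e:mixed}, $y$ is not adjacent to $a$. So $y$ is a neighbor of $d$ in $M(a,b)$, a contradiction.
\end{proof}

\begin{claim}\label{cl:twin}
There are an induced cycle $v_1v_2v_3v_4v_5$ and a vertex $x$ outside it whose neighbors on the cycle are exactly $v_1$ and $v_3$.
\end{claim}

\begin{proof}
Some component of $\overline G$ contains a triangle, and it is not complete multipartite by Lemma~\ref{l:basic}(b). By Theorem~\ref{t:paw} it contains an induced paw, so $G$ has an induced $P_3\cup K_1$. By Claim~\ref{cl:ext}, $G$ has a banner $(b_1,b_2,b_3,b_4;b_5)$. Let $y_1$ be as in Claim~\ref{cl:roof}. The induced path $y_1b_4b_5$ is anticomplete to $b_2$. By Claims~\ref{cl:ext} and~\ref{cl:roof}, it extends to an induced cycle $C:=y_1b_4b_5st$ that is anticomplete to $b_2$.

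Now $b_3s\in E(G)$, else $b_2b_3b_4b_5s$ is an induced $P_5$. So $(b_3,s,b_5,b_4;y_1)$ is a banner. By Claim~\ref{cl:roof}, some vertex $x$ outside this banner is adjacent to $b_4$ and anticomplete to $\{s,b_5,y_1\}$. Then $x\ne t$, and $xt\in E(G)$, else $xb_4b_5st$ is an induced $P_5$. Thus $C$ and $x$ are as required.
\end{proof}

Take $v_1,\dots,v_5$ and $x$ as in Claim~\ref{cl:twin}. Applied to the banner $(x,v_1,v_2,v_3;v_4)$, Claim~\ref{cl:roof} gives an edge $yz$, where the neighbors of $y$ in this banner are $x,v_3$ and those of $z$ are $v_2,v_3$. Applied to $(x,v_3,v_2,v_1;v_5)$, it gives an edge $wu$, where the neighbors of $w$ in this banner are $x,v_1$ and those of $u$ are $v_2,v_1$. The ten vertices named are distinct. None of the paths
\[zv_3xv_1v_5,\qquad wv_1v_2v_3v_4,\qquad zv_3xv_1u,\qquad yv_3v_2v_1w\]
is induced, and in each the only possible chord joins the ends. So $zv_5,wv_4,zu,yw\in E(G)$. As in~\cite{ST}, let
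\[D_1:=\{x,v_1,v_5\},\qquad D_2:=\{v_2,v_3,v_4\},\qquad D_3:=\{z,u\},\qquad D_4:=\{y,w\}.\]
The edges found above show that $(D_1,D_2,D_3,D_4)$ is a dominating $K_4$ minor. The induced paths $xv_1v_2$, $v_2v_3x$, $uzv_5$ and $ywv_4$ are anticomplete to $v_4$, $v_5$, $x$ and $v_2$, respectively. By Claim~\ref{cl:indep}, the four sets
\[M(x,v_1)\cup\{v_1\},\qquad M(v_2,v_3)\cup\{v_3\},\qquad M(u,z)\cup\{u\},\qquad M(y,w)\cup\{y\}\]
are independent. The $i$th of them contains $M(D_i)$. Moreover, the first contains $v_4$ and $z$, the second contains $v_5$ and $w$, the third contains $x$, and the fourth contains $v_2$. So they also cover $D_1\cup\dots\cup D_4$, contrary to Lemma~\ref{l:basic}(c). Theorem~\ref{t:reduce} follows.
\end{proof}

\section{Proof of Theorem~\ref{t:large}}\label{s:large}

We first use a random ordering to cover almost all vertices by a dominating clique minor made of pairs. We then make up for the uncovered vertices by breaking some of the pairs into singletons and triples. The second step uses the following theorem.

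\begin{thm}[Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}]\label{t:AKS}
There is a constant $\gamma>0$ such that, for all $d\ge2$, every triangle-free graph with $N$ vertices and maximum degree at most $d$ has an independent set of size at least $\gamma N(\log d)/d$.
\end{thm}

\largethm*

\begin{proof}
Let $n$ be sufficiently large and let $F:=\overline G$. \emph{In this proof, adjacency, neighbors, degrees and independence refer to $F$.} The graph $F$ is triangle-free and has no induced $K_{2,3}$, so any two vertices have at most two common neighbors. A sequence of disjoint sets, each connected in $G$, is a dominating clique minor of $G$ exactly when no vertex of a later set is adjacent to all vertices of an earlier one.

If some vertex $w$ has degree at least $n^{1/4}$, let $S:=N(w)$ and $Y:=V(F)\less(S\cup\{w\})$. Otherwise, let $S$ be a maximal set of vertices at pairwise distance at least three in $F$, so that $|S|\ge n/(1+\sqrt n)$, and let $Y:=V(F)\less S$. In both cases $S$ is independent, $|S|\ge n^{1/4}$, and every vertex of $Y$ has at most two neighbors in $S$.

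As long as $Y$ contains two non-adjacent vertices with no common neighbor in $Y\cup S$, delete them from $Y$. From now on $Y$ denotes the set that remains, and $m:=|Y|$. The deleted pairs, in order of deletion, can be followed by any dominating clique minor of $G[Y\cup S]$. So it suffices to prove that
\begin{equation}\label{e:goal}
2h_d(G[Y\cup S])\ge m+|S|+1.
\end{equation}
If $m<|S|$, then the singletons of $S$ give \eqref{e:goal}. We may therefore assume that $m\ge n^{1/4}$, so $m$ is large.

Let $z$ be a vertex of minimum degree $d$ in $F[Y]$. Counting paths of length two gives $m\binom d2\le2\binom m2$, so $d\le\sqrt{2m}+1$. Let $a_1,\dots,a_q$ be the neighbors of $z$ in $Y\cup S$. Then $q\le d+2\le2\sqrt m$. Put
\[Y':=Y\less\{z,a_1,\dots,a_q\}\quad\text{and}\quad S':=S\less\{a_1,\dots,a_q\}.\]
Since no further pair can be deleted from $Y$, every vertex of $Y'$ is adjacent to some $a_i$. So $Y'$ has a partition into possibly empty independent sets $Y_1,\dots,Y_q$ with $Y_i\subseteq N(a_i)$. By the bound on common neighbors,
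\begin{equation}\label{e:two}
\text{every vertex of $Y'\cup S'$ has at most two neighbors in each $Y_i$.}
\end{equation}
By a \dfn{pair} we now mean a two-element subset of some $Y_i$. Its vertices have the common neighbor $a_i$, and hence at most one common neighbor in $Y'\cup S'$. If this vertex exists, we call it the \dfn{blocker} of the pair. The blocker of a pair in $Y_i$ lies outside $Y_i$, and by \eqref{e:two} distinct pairs in $Y_i$ have distinct blockers. In particular, each vertex belongs to at most two pairs whose blocker is in $S'$.

\begin{claim}\label{cl:pairs}
There is a sequence $\mathcal M$ of disjoint pairs, covering all but at most $21q$ vertices of $Y'$, such that no member of $\mathcal M$ has its blocker in a later member or in $S'$.
\end{claim}

\begin{proof}
Give the vertices $v\in Y'$ independent uniform labels $t_v\in[0,1]$. Call a pair $\{x,y\}$ \dfn{usable} if it has no blocker, or if its blocker $b$ lies in $Y'$ and $t_b<\min\{t_x,t_y\}$. Any family of disjoint usable pairs, listed in increasing order of their smaller labels, satisfies the condition on blockers.

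We process each $Y_i$ as follows. Take the remaining vertex $x$ with least label. If it forms a usable pair with another remaining vertex, choose such a vertex with least label, put the pair in $\mathcal M$, and remove both vertices. Otherwise remove $x$ alone and call it \dfn{skipped}. It is enough to show that the expected number of skipped vertices in $Y_i$ is at most $21$.

Let $p:=|Y_i|$, and condition on the labels $\tau_1<\dots<\tau_p$ of $Y_i$. The pairs in $Y_i$ are then usable independently of one another, because their blockers are distinct and lie outside $Y_i$. For each $r$, at most one step starts with exactly $r$ remaining vertices. Consider such a step with $r\ge3$, and put $s:=r-3$ and $j:=\ceil{(p-r)/2}+1$. At least $j-1$ steps precede it, so the current vertex $x$ has $t_x\ge\tau_j$. None of the $r-1$ pairs formed by $x$ and another remaining vertex was examined earlier. At least $s$ of them have no blocker in $S'$, and each of these is usable with probability at least $t_x$. Hence $x$ is skipped with probability at most $(1-\tau_j)^s$.

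Now $\mathbb E[(1-\tau_j)^s]$ is the probability that, among $p+s$ independent uniform labels, the $j$ smallest all belong to the first $p$. Since $1+\xi\ge2^\xi$ for $0\le\xi\le1$, we get
\[\mathbb E[(1-\tau_j)^s]=\prod_{k=0}^{j-1}\frac{p-k}{p+s-k}\le\Big(1+\frac sp\Big)^{-j}\le2^{-sj/p}\le2^{-\min\{s,\,p-1-s\}/6}.\]
The last step uses $j\ge(p-1-s)/2$ and $\max\{s,p-1-s\}\ge p/3$. The steps with $r\le2$ skip at most two vertices. So the expected number of skipped vertices is at most $2+2\sum_{k\ge0}2^{-k/6}<21$.
\end{proof}

By Claim~\ref{cl:pairs}, $2|\mathcal M|\ge m-22q-1\ge m-45\sqrt m$. Moreover, $\mathcal M$ followed by the singletons of $S'$ is a dominating clique minor of $G[Y\cup S]$. Since $|S'|\ge|S|-2$, this gives \eqref{e:goal} when $|S|\ge46\sqrt m$. We may therefore assume that $|S|<46\sqrt m$. We now discard $S$ and work in $F[Y']$, whose maximum degree is at most $2q\le4\sqrt m$ by \eqref{e:two}.

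At most $|\mathcal M|$ vertices are blockers of members of $\mathcal M$. So at least $|\mathcal M|/2\ge m/5$ members of $\mathcal M$ contain a vertex that is not such a blocker. Choose one such vertex from each of these members. By Theorem~\ref{t:AKS}, the chosen vertices include an independent set $I$ with $|I|=\Omega(\sqrt m\log m)$. Let $T$ be the set of their partners in $\mathcal M$, so that $|T|=|I|$ and $T\cap I=\es$.

Let $T'\subseteq T$ with $|T'|>6q+2$. Choose distinct non-adjacent $x,y\in T'$. Then choose $v\in T'\less\{x,y\}$ adjacent neither to $x$ nor to any of the at most two common neighbors of $x$ and $y$ in $Y'$. The triple $\{x,y,v\}$ is connected in $G$, and no vertex of $Y'$ is adjacent to all of it. Hence $T$ contains at least $(|I|-6q-2)/3$ disjoint triples of this kind.

List these triples first, then the members of $\mathcal M$ disjoint from $I$ in their given order, and finally the singletons of $I$. No vertex of $I$ is the blocker of a member of $\mathcal M$, so this is a dominating clique minor of $G[Y']$. Its order is at least $|\mathcal M|+(|I|-6q-2)/3$. For large $m$ we obtain
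\[2h_d(G[Y\cup S])\ge m-45\sqrt m+\tfrac23\big(|I|-12\sqrt m-2\big)\ge m+46\sqrt m+1.\]
This proves \eqref{e:goal}, and with it Theorem~\ref{t:large}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We need one more classical result.

\begin{thm}[Gallai~\cite{Gallai}]\label{t:Gallai}
If $G$ is vertex-critical and $\overline G$ is connected, then $|V(G)|\ge2\chi(G)-1$.
\end{thm}

\mainthm*

\begin{proof}
(i) Suppose that there is a $\{P_5,H\}$-free counterexample, and let $G$ be one with the fewest vertices. Then $G$ is irreducible. Since $\alpha(H)=2$, Corollary~\ref{c:common} shows that $G$ has an induced $K_2\cup\paw$, and hence an induced $K_2\cup P_3$. Take $B$ and $X$ as in Lemma~\ref{l:B}, and let $\ell\ell'$ be an edge of $G[M(B)]$. By that lemma, some $x\in X$ is mixed on an edge of $G[B]$ and is complete to $\{\ell,\ell'\}$. These five vertices induce a hammer, so $H$ is the butterfly.

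\begin{claim}\label{cl:ends}
If $u\in X$ is not complete to $B$, then $N(u)\cap B$ is independent. The two ends of any induced $P_3$ in $G[B]$ have the same neighbors in $X$.
\end{claim}

\begin{proof}
By Lemma~\ref{l:B}(b), $u$ is complete to $\{\ell,\ell'\}$, so an edge in $N(u)\cap B$ would give an induced butterfly. Now let $pfq$ be an induced path in $G[B]$, and suppose that $u\in X$ is adjacent to $p$ but not to $q$. Then $u$ is not adjacent to $f$, and $\ell upfq$ is an induced $P_5$.
\end{proof}

\begin{claim}\label{cl:module}
There is a set $Y\subseteq B$, not a clique, on which no vertex of $G$ is mixed.
\end{claim}

\begin{proof}
Recall that $N(x)\cap B$ is independent, and that none of its vertices is mixed on a component of $G[B\less N(x)]$. Suppose that $|N(x)\cap B|\ge2$. As $G[B]$ is connected, two vertices $p,q\in N(x)\cap B$ have neighbors in the same component, and so have a common neighbor $f\in B\less N(x)$. By Claim~\ref{cl:ends} and Lemma~\ref{l:basic}(a), there are $p',q'\in B$ with $p'\in N(p)\less N(q)$ and $q'\in N(q)\less N(p)$. The vertices $p',f,q'$ lie in $B\less N(x)$ and have different neighborhoods in $\{p,q\}$, so they lie in different components. Then $p'pfqq'$ is an induced $P_5$.

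Thus $x$ has a unique neighbor in $B$, and this neighbor is complete to the rest of $B$. By Claim~\ref{cl:ends}, any two non-adjacent vertices of $B$ have the same neighbors in $X$. Since $G[B]$ is not complete, its complement has a component with at least two vertices, and we may take $Y$ to be the vertex set of this component.
\end{proof}

Let $t:=\chi(G[Y])$, so that $t<|Y|$. Obtain $G^*$ from $G$ by replacing $Y$ with a clique $Q$ of size $t$ whose vertices have the same neighbors outside $Y$ as the vertices of $Y$ had. Then $\chi(G^*)=\chi(G)$. An induced $P_5$ or butterfly in $G^*$ uses at most two vertices of $Q$, and if it uses two, then $G[Y]$ has an edge. It would therefore occur in $G$ as well. So $G^*$ is $\{P_5,H\}$-free.

By the choice of $G$, the graph $G^*$ has a dominating clique minor of order $\chi(G)$, and $G[Y]$ has a dominating clique minor $(R_1,\dots,R_t)$. Let $q_1,\dots,q_s$ be the vertices of $Q$ used by the former, listed in the order of the sets that contain them. Replace each $q_i$ by $R_i$. The sets remain connected. Since $R_i$ dominates $R_j$ for $i<j$, and no vertex is mixed on $Y$, each set still dominates all later ones. Hence $h_d(G)\ge\chi(G)$, a contradiction.\medskip

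(ii) By the remarks at the start of Section~\ref{s:reduce}, both assertions follow once we show that only finitely many $\{P_5,K_2\cup K_3\}$-free graphs are irreducible. Let $G$ be such a graph. It is $(K_2\cup\paw)$-free, so $\alpha(G)\le2$ by Theorem~\ref{t:reduce}. Write $G=G_1+\dots+G_k$, where each $\overline{G_i}$ is connected, and let $n_i:=|V(G_i)|$. Each $G_i$ is vertex-critical, so $n_i\ge2\chi(G_i)-1$ by Theorem~\ref{t:Gallai}.

Let $G'$ be the join of one or more of the $G_i$, and let $G'':=G\less V(G')$. Then $g(G'')<g(G)\le g(G')+g(G'')$, and so $g(G')>0$. Taking $G'=G_i$ and applying Theorem~\ref{t:large}, we see that $n_i<n_0$. Suppose that $n_i=n_j$ for some $i\ne j$. Then $n_i-1$ disjoint edges between $G_i$ and $G_j$, followed by the two remaining vertices, form a dominating clique minor of $G_i+G_j$ of order $n_i+1\ge\chi(G_i)+\chi(G_j)$. This contradicts $g(G_i+G_j)>0$. So the $n_i$ are distinct, and $|V(G)|<n_0^2$.\medskip

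(iii) In these cases $\alpha(H)=3$, so every graph with independence number at most two is $\{P_5,H\}$-free. The graphs of~\cite{IS} described in the introduction satisfy $\chi(G)-h_d(G)\ge\delta|V(G)|$. This finishes the proof of Theorem~\ref{t:main}.
\end{proof}

\end{document}
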